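\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{natbib}
\usepackage{parskip}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sd}{\,\triangle\,}

\begin{document}

\title{\bf Distribution-Free Convergence of the Gibbs Sampler for Bayesian Record Linkage}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Bayesian record linkage relies on a Gibbs sampler over one-to-one matchings. The sampler is known to get stuck, and existing mixing bounds depend on the largest likelihood ratio, which in linkage problems can be arbitrarily large. We prove that the number of sweeps needed nevertheless depends neither on the sizes of the files nor on the distribution of the records. For every population and error process, provided a fixed fraction of each file is unmatched, a polynomial number of sweeps in $1/\varepsilon$ gives a matching that can be coupled with an exact posterior draw to agree on all but an expected fraction $\varepsilon$ of records. This holds from any starting point, once the files are large in terms of $\varepsilon$. When the model parameters are also sampled, the matching reaches its conditional posterior equally fast, so only the parameters can be slow. We also bound the error caused by blocking or misspecified likelihood ratios, and show that polynomial dependence on $\varepsilon$ is unavoidable. The proofs rest on a deterministic theorem: a distribution over matchings that is nearly unchanged by single-record updates is close to the posterior.
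\end{abstract}

\section{Introduction}

Many empirical studies begin by deciding which records in two datafiles belong to the same person. Without a shared identifier, the decision rests on names, birthplaces and other fields that are recorded with error and common to many people. Bayesian record linkage treats the matching as the unknown parameter, so that the one-to-one restriction is respected and uncertainty about links can be carried into later analysis.

A standard method is that of \citet{sad}. \citet{str} refines it by letting the disagreement probabilities for non-matches depend on the record, and uses it to link Civil War recruits to the 1900 US Census. Both explore the posterior with a Gibbs sampler that updates one record at a time.

Much work has gone into making the iterations of such samplers cheap \citep{mcv,mar,kun}. Far less is known about how many are needed. \citet{str} observes that the sampler can become stuck, with one record holding a link that belongs to another. Yet he finds that 1,000 sweeps give essentially the same results as 2,500, in a problem with hundreds of millions of record pairs. This raises the question of whether a fixed number of sweeps is enough in general, or only for favorable data.

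In this paper, we prove that it is enough in general. Suppose that at least a fraction $\eta$ of the records in each file is unmatched on average. Over $T$ sweeps, the average fraction of records on which the sampler must differ from an exact posterior draw is at most
\[
C\eta^{-3}\,(T^{-c}+n_B^{-c}),
\]
where $n_B$ is the size of the larger file and $C,c>0$ are absolute constants (Theorem~\ref{t:pop}). Records may take values in any space, names may have any frequencies, and errors may depend on the record and on each other. Thus linkage with nearly the Bayes risk costs only a constant multiple of the work of comparing all pairs once.

In addition, we treat the sampler that also draws the model parameters. For fixed data, with no assumption that the model is correct, the matching reaches its conditional posterior given the parameters in a bounded number of sweeps (Theorem~\ref{t:main}). The hypothesis on the data is a bound on one number, which can be computed from the comparisons. In Section~\ref{s:app} we verify it for the model with record-specific disagreement parameters.

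The stuck links are real, and we show that they rule out any bound on the usual mixing time in terms of the file sizes (Theorem~\ref{t:low}). Our results say that they never affect more than a small fraction of the records. Our exponent $c$ is very small, so the bounds describe how the cost scales and should not be used to choose a burn-in period.

\section{The record linkage problem}

\subsection{The Bayesian framework}

Datafiles $\A$ and $\B$ have $n_A\le n_B$ records, indexed by $i$ and $j$. A matching $Z$ gives each $i$ a label $Z_i$, which is either a record of $\B$ or $0$ for a non-match, with no record of $\B$ used twice. We identify $Z$ with its set of links $(i,Z_i)$, and write $|Z|$ for their number.

In the framework of \citet{fs}, each pair has a disagreement level $\gamma_{ij}^f\in\{1,\dots,L_f\}$ in each field $f=1,\dots,F$. Level $l$ has probability $m_{fl}$ for a match and $u_{ifl}$ for a non-match, where the index $i$ is the refinement of \citet{str}. Under the prior of \citet{sad}, each record of $\A$ is matched independently with probability $p$, and the partners are distinct and uniformly random. Given the parameters, the posterior is
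\begin{equation}\label{e:post}
\pi(Z)\ \propto\ \frac{\prod_{(i,j)\in Z}w_{ij}}{\prod_{k=0}^{|Z|-1}b(k)},
\end{equation}
with
\[
w_{ij}=\frac{p}{(1-p)n_B}\prod_{f=1}^F\frac{m_{f,\gamma_{ij}^f}}{u_{i,f,\gamma_{ij}^f}},\qquad b(k)=1-\frac{k}{n_B}.
\]
From now on the weights $w_{ij}\ge0$ in \eqref{e:post} are arbitrary. We fix $\eta\in(0,1)$ and assume that the \emph{non-match weight} $b$ used by the sampler has one of two forms:
\begin{enumerate}
\item[(i)] $b(k)=1-k/n_B$, and $n_A\le(1-\eta)n_B$;
\item[(ii)] $b$ is a constant in $[\eta,1]$.
\end{enumerate}
Form (i) is the one used by \citet{sad} and \citet{str}. Form (ii) allows files of equal size.

\subsection{Further developments}

With constant $b$, the distribution \eqref{e:post} is the monomer-dimer model of \citet{hl}. \citet{js} gave a chain for it whose mixing time is polynomial in the number of vertices and in the activity, which plays the role of our weights. The dependence on the size of the graph was improved by \citet{cfj}. Building on \citet{ccz}, \citet{my} proved near-linear mixing of single-edge Glauber dynamics on every graph at fixed activity. These bounds all deteriorate as the activity grows. Arbitrary bipartite weights can be handled by the annealing algorithm of \citet{jsv}, but this is a different and much more expensive procedure.

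Within record linkage, \citet{shf} bound the cost of an iteration and leave the rate of convergence aside, and \citet{zan} designs informed proposals. \citet{lsz} bound the effect of noisy updates on the stationary distribution. The closest work on the posterior itself is that of \citet{fwy}, who show that its marginals can be computed locally when the records are points on a line. We know of no earlier guarantee for the record linkage sampler that is uniform over file sizes and distributions.

Our proofs combine several known ideas. The use of entropy to show that a chain is nearly stationary under each local update goes back to \citet{hol}, and was developed for inference by \citet{lmr}. We also use the exchange of alternating paths between two matchings \citep{vdb}, the canonical paths of \citet{js} in the local form of \citet{cfj}, a recursive coupling like that of \citet{cg}, and the sequential method of \citet{mrt}. The main new step is to show that near stationarity implies closeness to the posterior with no bound on the largest weight.

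\subsection{Practical issues}

A linkage is judged by the share of records it gets right. We therefore compare distributions over matchings by
\[
d(\nu,\nu')=\min\ \frac1{n_A}\,\E\,\#\{i:Z_i\ne Z_i'\},
\]
where the minimum is over couplings of $Z\sim\nu$ and $Z'\sim\nu'$. This is the normalized Hamming--Wasserstein distance. It bounds the average total variation distance between the laws of $Z_i$ and $Z_i'$. It also controls any average over records of a bounded function of the linked data.

The weights of true links can be enormous, since agreement on a rare name is strong evidence. But the true links form a matching, and it will turn out that the weights on one matching do not matter. We define the \emph{residual weight}
\begin{equation}\label{e:kappa}
\kappa=1+\frac1{n_A}\,\min_{M^*}\sum_{(i,j)\notin M^*}w_{ij},
\end{equation}
where $M^*$ ranges over matchings. Any particular matching gives an upper bound on $\kappa$. Only an average enters \eqref{e:kappa}, so false links may also have unbounded weights. A likelihood ratio has mean one on a non-matching pair, and this is why $\kappa$ is bounded in statistical problems.

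\section{Convergence of the Gibbs sampler}

Throughout, $C$ and $c\le1$ denote positive absolute constants, which may change from line to line, and $\|\cdot\|$ is the $\ell^1$ norm of a signed measure.

\subsection{Gibbs sampler}

The update $K_i$ redraws $Z_i$ from its conditional distribution under \eqref{e:post}. If the other records have $k$ links, it picks $0$ with probability proportional to $b(k)$, and each record $j$ not held by another record with probability proportional to $w_{ij}$.

To allow unknown parameters, let the weights $w^\theta$ depend on $\theta$, and suppose that for some reference weights $w$ and some $\Lambda\ge1$,
\begin{equation}\label{e:Lambda}
w_{ij}/\Lambda\ \le\ w_{ij}^\theta\ \le\ \Lambda w_{ij}\qquad\text{for all }i,j,\theta.
\end{equation}
The joint posterior $\Pi(Z,d\theta)$ is proportional to the right side of \eqref{e:post}, with weights $w^\theta$, times a probability measure $Q(d\theta)$. The measure $Q$ absorbs the prior and all factors not involving $Z$. We write $\pi_\theta$ for the conditional law of $Z$ and $\Pi_Z$ for its marginal law. Known parameters correspond to $\Lambda=1$.

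The sampler starts from any matching $Z^0$ of positive weight, such as the empty one. For $s=0,1,\dots$ it repeats the following \emph{sweep}:
\begin{enumerate}
\item Draw $\theta^s$ from $\Pi(\cdot\mid Z^s)$.
\item Apply each $K_i$ once, with weights $w^{\theta^s}$, in a fresh uniformly random order. Call the result $Z^{s+1}$.
\end{enumerate}
For fixed data, let $\nu_s$ be the law of $Z^s$, and $\nu_s^\theta$ its law given $\theta^s=\theta$.

\subsection{Convergence for fixed data}

\begin{thm}\label{t:main}
Let $\kappa$ be the residual weight of $w$. For every starting point and every $T\ge1$,
\begin{equation}\label{e:main}
\frac1T\sum_{s=1}^T\E\,d\big(\nu_s^{\theta^s},\pi_{\theta^s}\big)\ \le\ \frac{C\kappa\Lambda}{\eta}\,\big(T^{-c}+n_B^{-c}\big).
\end{equation}
Moreover, couple each $\theta^s$ in any way with a posterior draw $\theta'$, and let $\xi_s$ be the expectation of $\max|\log(w_{ij}^{\theta^s}/w_{ij}^{\theta'})|$, the maximum being over pairs of positive weight. Then
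\begin{equation}\label{e:main2}
\frac1T\sum_{s=1}^Td(\nu_s,\Pi_Z)\ \le\ \frac{C\kappa\Lambda}{\eta}\Big(T^{-c}+n_B^{-c}+\frac1T\sum_{s=1}^T\xi_s^{\,c}\Big).
\end{equation}
\end{thm}

With known parameters, \eqref{e:main} says that the matching from a uniformly chosen sweep is close to the posterior. With unknown parameters, \eqref{e:main2} says that the matching has converged once $\theta$ has. This supports the practice of monitoring a few parameters in place of the whole matching.

The term involving $\theta$ cannot be dropped. If the comparisons carry no information, a sweep under form (i) makes $|Z|$ binomial with parameters $n_A$ and $p$. A sampled $p$ then moves by only about $n_A^{-1/2}$ per sweep, as in the beta-binomial sampler of \citet{dks}.

Theorem~\ref{t:main} rests on a statement that does not involve running the chain. For fixed weights, define the \emph{defect} of a distribution $\nu$ over matchings by
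\[
\Delta(\nu)=\frac1{n_A}\sum_{i=1}^{n_A}\|\nu-\nu K_i\|.
\]
A chain trapped in a mode far from the posterior would have small defect. The next theorem shows that there are no such traps.

\begin{thm}\label{t:stab}
For all weights and every distribution $\nu$ over matchings,
\[
d(\nu,\pi)\ \le\ \frac{C\kappa}{\eta}\,\big(\Delta(\nu)^c+n_B^{-c}\big).
\]
\end{thm}

Under form (ii), the terms $n_B^{-c}$ can be omitted from both theorems. Theorem~\ref{t:stab} is proved in Appendix~\ref{a:stab} and Theorem~\ref{t:main} in Appendix~\ref{a:main}.

\subsection{Arbitrary populations}\label{s:pop}

Let $P$ be the joint law of the two records $(x,y)$ of one individual, on arbitrary measurable spaces, with marginals $P_A$ and $P_B$. The true matching $Z^*$ is drawn from the prior with parameter $p$. Given $Z^*$, matched pairs are drawn from $P$, unmatched records of $\A$ from $P_A$, and unmatched records of $\B$ from a law $q$, all independently. We assume that
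\begin{equation}\label{e:pop}
p\le1-\eta,\qquad P_B\le q/\eta,\qquad \ell=\frac{dP}{d(P_A\otimes q)}\ \text{ exists}.
\end{equation}
The second condition is automatic when matched and unmatched individuals come from one population, so that $q=P_B$. The exact posterior $\pi^*$ is given by \eqref{e:post} with $b(k)=1-k/n_B$ and weights $p\,\ell(x_i,y_j)/((1-p)n_B)$.

We allow the sampler to use any fixed function $\hat\ell\ge0$ in place of $\ell$, and put
\[
\zeta=\int|\hat\ell-\ell|\,d(P_A\otimes q).
\]
The sampler may use form (i) if $n_A\le(1-\eta)n_B$. For any $n_A\le n_B$, it may use form (ii) with $b=1-pn_A/n_B$.

\begin{thm}\label{t:pop}
Under \eqref{e:pop}, for every starting point and every $T\ge1$,
\[
\E\,\frac1T\sum_{s=1}^Td(\nu_s,\pi^*)\ \le\ C\eta^{-3}\big(T^{-c}+n_B^{-c}+\zeta^c\big),
\]
where the expectation is over the data.
\end{thm}

The proof is in Appendix~\ref{a:pop}. A sweep takes $O(n_An_B)$ operations once the weights are known. For fixed accuracy and fixed $\eta$, this is therefore the order of the whole computation.

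\subsection{Blocking}

Blocking replaces $\ell$ by zero on pairs that fall in different blocks. For this choice of $\hat\ell$, the quantity $\zeta$ is exactly the probability that a true pair is separated. A discarded link could in principle alter a long chain of other links through the one-to-one restriction. Theorem~\ref{t:pop} shows that the total damage is nevertheless controlled by $\zeta$, whatever the blocking scheme.

\subsection{Loss function}

In practice a single run is summarized by the frequencies $\hat p_i(j)=T^{-1}\sum_{s=1}^T\one(Z_i^s=j)$, where $j=0$ is included. A point estimate is then obtained from the loss of \citet{sad}. This charges $\lambda_{FNM}$ for a missed link, $\lambda_{FM1}$ for linking an unmatched record and $\lambda_{FM2}$ for linking to the wrong record. Let $\lambda$ be the largest of the three.

\begin{cor}\label{c:loss}
In the setting of Theorem~\ref{t:pop}, the error $\epsilon=n_A^{-1}\sum_i\max_j|\hat p_i(j)-\pi^*(Z_i=j)|$ satisfies
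\[
\E\,\epsilon\le C\eta^{-3}\big(T^{-c}+n_B^{-c}+\zeta^c\big).
\]
A matching that minimizes expected loss under the frequencies $\hat p$ has posterior expected loss within $4\lambda n_A\epsilon$ of the minimum. The estimated number of correct links in any matching is within $n_A\epsilon$ of its posterior expectation.
\end{cor}

The last statement justifies estimating positive predictive value from the Gibbs output, as \citet{str} proposes, when the model is accurate and a fixed fraction of records is linked.

\subsection{A lower bound}

\begin{thm}\label{t:low}
For every $n_A\ge2$ and $T\ge1$ there is a population with two fields, with $n_B=2n_A$, $p=1/2$ and $q=P_B$, for which the sampler with form (i), correct weights and an empty starting matching has
\[
\E\,d(\nu_s,\pi^*)\ \ge\ \frac1{4096\,T}\qquad\text{for all }1\le s\le T.
\]
\end{thm}

The proof is in Appendix~\ref{a:low}. Since $d$ is at most the total variation distance, no bound on the mixing time can depend on the file sizes alone. Such a bound would force the error to decay geometrically in $T$.

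\section{Application - Record-specific parameters}\label{s:app}

Consider the model of \citet{str} with flat Dirichlet priors on the vectors $u_{if}$. Let $N_{ifl}$ be the number of $j$ with $\gamma_{ij}^f=l$. Linking $i$ to $j$ removes one observation from the counts that inform $u_{if}$. Integrating out $u$ therefore gives a posterior of our form, with $\theta=(p,m)$ and
\[
w_{ij}^\theta=w_{ij}\cdot\frac{p}{1-p}\prod_{f=1}^Fm_{f,\gamma_{ij}^f},\qquad
w_{ij}=\frac1{n_B}\prod_{f=1}^F\frac{n_B+L_f-1}{N_{i,f,\gamma_{ij}^f}}.
\]
We apply our sampler to this collapsed posterior. We restrict the prior to $\eta\le p\le1-\eta$ and $m_{fl}\ge\eta$, so that \eqref{e:Lambda} holds with $\Lambda=\eta^{-F-1}$.

\begin{cor}\label{c:app}
Suppose that $n_A\le(1-\eta)n_B$ and $n_B>\max_fL_f$. Let the data be generated as in Section~\ref{s:pop}, without assuming \eqref{e:pop}, where $q=P_B$ and the $F$ fields are independent under $q$. Then the expectation over the data of the left side of \eqref{e:main} is at most
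\[
C\eta^{-F-2}\prod_{f=1}^F(2L_f)\,\big(T^{-c}+n_B^{-c}\big).
\]
\end{cor}

The proof is in Appendix~\ref{a:pop}. The frequencies of names play no role, and neither does the way errors arise in matched pairs. In particular, the model for $m$ may be wrong.

\section{Discussion}

The one-to-one restriction is often regarded as the main computational obstacle in Bayesian record linkage. Our results show that, for accuracy measured per record, it costs only a bounded number of sweeps. This holds for every distribution of the records.

Three questions remain. The first is the true rate, which lies between our $T^{-c}$ and the lower bound of order $1/T$. The second is when the parameters converge, since Theorem~\ref{t:main} reduces the problem to them but does not settle it. The third is complete overlap. Our bounds deteriorate as $\eta\to0$, and the sampler cannot move at all if every record of both files must be matched. We do not know whether running it with a small artificial non-match probability approximates that posterior uniformly over populations.

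\appendix

\section{Proof of Theorem \ref{t:stab}}\label{a:stab}

In the appendices we write $n=n_A$. We repeatedly use the following fact to reduce powers: if $0\le x\le1$ and $x\le CR^ay$ with $a\ge1$, then
\begin{equation}\label{e:root}
x\le x^{1/a}\le C^{1/a}R\,y^{1/a}.
\end{equation}

Both sides of the inequality in Theorem~\ref{t:stab} are continuous in $w$, so we may assume that all weights are positive. Until Appendix~\ref{a:prior} we take $b=1$ and write $\mu$ for $\pi$. Our first goal is the following.

\begin{prop}\label{p:md}
If $b=1$, then $d(\nu,\mu)\le700\,\kappa\,\Delta(\nu)^{1/31}$.
\end{prop}

We view records as the vertices of a complete bipartite graph. For a matching $M$, let $M(v)$ be the partner of $v$, with $M(v)=0$ if $v$ is free. An edge is \emph{addable} to $M$ if both its ends are free. Fix a minimizer $M^*$ in \eqref{e:kappa}, and put
\[
D_v=\sum_{e\ni v}w_e,\qquad r_v=\sum_{e\ni v,\ e\notin M^*}w_e.
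\]
Then $\sum_{i\in\A}r_i=\sum_{j\in\B}r_j=(\kappa-1)n$. Let $W$ be the unnormalized version of $d$, the least expected number of records of $\A$ with different labels.

For a vertex set $U$, let $\mu_U$ be the law proportional to $\prod_{e\in M}w_e$ on matchings inside $U$. Conditioning $\mu$ on the partners of some vertices leaves a law of this form on the remaining vertices. Splitting the normalizing sum according to the partner of $v$ gives
\begin{equation}\label{e:free}
\mu_U(v\text{ is free})\ge\frac1{1+D_v}.
\end{equation}

Finally, put $\Delta=\Delta(\nu)$ and $\delta_i(M)=|\nu(M)-\nu K_i(M)|$, so that $\sum_i\|\delta_i\|=n\Delta$. If $e=(i,j)$ is addable to $M$, then $\nu K_i(M+e)=w_e\,\nu K_i(M)$. Hence
\begin{equation}\label{e:db}
|\nu(M+e)-w_e\nu(M)|\le\delta_i(M+e)+w_e\delta_i(M).
\end{equation}

\subsection{Three lemmas}

\begin{lem}\label{l:couple}
Let $D\ge1$, and call $v$ light if $D_v\le D$. For any vertex sets $U$ and $U'$, there is a coupling of $M\sim\mu_U$ and $M'\sim\mu_{U'}$ in which the expected number of light $v$ with $M(v)\ne M'(v)$ is at most $(1+D)|U\sd U'|$.
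\end{lem}

\begin{proof}
By the triangle inequality it suffices to treat $U'=U-v$. We construct, by induction on $|U|$, a coupling and a random set $J\ni v$ such that partners agree outside $J$ and $J$ contains at most $1+D$ light vertices on average.

Draw $M(v)$. If $v$ is free, then $M\sim\mu_{U-v}$, and we take $M'=M$ and $J=\{v\}$. If $M(v)=u$, the rest of $M$ has law $\mu_{U-v-u}$. Couple it with $M'\sim\mu_{U-v}$ by induction, and add $v$ to the resulting set. If $v$ is not light, the expected number of light vertices is at most $1+D$. If $v$ is light, it is at most $1+\frac{D}{1+D}(1+D)=1+D$ by \eqref{e:free}.
\end{proof}

Define
\[
\cE_i(\nu)=\sum_{e\ni i}\ \sum_{M:\ e\text{ addable}}|\nu(M+e)-w_e\nu(M)|,\qquad \cE(\nu)=\sum_{i\in\A}\cE_i(\nu).
\]

\begin{lem}\label{l:bounded}
If $D\ge1$ and $D_v\le D$ for all $v$, then $W(\nu,\mu)\le432D^4\,\cE(\nu)$.
\end{lem}

\begin{proof}
\emph{Step 1: marginals.} Let $\nu_{(k)}$ and $\mu_{(k)}$ be the laws of the label of $k\in\A$. We show that
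\begin{equation}\label{e:marg}
\sum_{k\in\A}\|\nu_{(k)}-\mu_{(k)}\|\le144D^3\,\cE(\nu).
\end{equation}
Put $g=\nu/\mu$. The nontrivial components of the symmetric difference $X\sd Y$ of two matchings are alternating paths and cycles. Exchanging $X$ and $Y$ on the component $\Gamma_k$ containing $k$ is an involution that preserves $\mu(X)\mu(Y)$ and exchanges the two labels of $k$. Here $\Gamma_k$ is empty if the labels agree. Therefore
\[
\nu_{(k)}(j)-\mu_{(k)}(j)=\sum_{X,Y}\mu(X)\mu(Y)\,\one(X(k)=j)\,[g(X)-g(X\sd\Gamma_k)].
\]
Writing $|\Gamma|$ for the number of vertices of $\Gamma$, the left side of \eqref{e:marg} is at most
\begin{equation}\label{e:swap}
\sum_{X,Y}\mu(X)\mu(Y)\sum_{\Gamma}|\Gamma|\,|g(X)-g(X\sd\Gamma)|,
\end{equation}
where $\Gamma$ ranges over the nontrivial components of $X\sd Y$.

List the edges of $\Gamma$ in order as $e_1,\dots,e_L$, with $e_1\in X$ if $\Gamma$ is a cycle. Pass from $X$ to $X\sd\Gamma$ one edge at a time, as follows. First remove $e_1$ if it lies in $X$. Then, for each $e_r\in Y$ in increasing order of $r$, remove $e_{r+1}$ if it exists and add $e_r$. Every intermediate set is a matching.

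Consider the step that changes $e=e_r$, and let $M\ni e$ be the larger of its two matchings. The edges of $\Gamma$ outside $M$ are as follows.
\begin{itemize}
\item If $e\in X$, they are the $X$-edges of index at most $r-2$ and the $Y$-edges of index at least $r-1$. Put $a=e_{r-1}$ if $r>1$.
\item If $e\in Y$, they are the $X$-edges of index at most $r+1$ and the $Y$-edges of index at least $r+2$. Put $a=e_{r+1}$ if $r<L$.
\end{itemize}
If $a$ is defined and $\Gamma$ is a cycle, also put $a'=e_1$. After deleting $a$ and $a'$, the listed edges are disjoint. Together with $Y\setminus\Gamma$ they form a matching $Y'$, and
\[
\mu(X)\mu(Y)=\mu(M)\mu(Y')\,w_aw_{a'},
\]
where an undefined edge is given weight one.

Now fix $M$ and $e$, and consider all triples $(X,Y,\Gamma)$ that use this step. The edge $a$ is undefined or adjacent to $e$, so its possible weights sum to at most $1+2D$. Given $Y'$ and $a$, let $\Gamma'$ be the component of $(M\sd Y')\cup\{a\}$ containing $e$. Either $\Gamma=\Gamma'$, or $\Gamma'$ is a path and $\Gamma$ is obtained by joining its ends with $a'$, where $w_{a'}\le D$. Off $\Gamma$, the matchings $X$ and $Y$ equal $M$ and $Y'$. On $\Gamma$ they alternate in one of two ways. So the triples with a given $Y'$ and $a$ have total mass at most $2(1+D)\mu(M)\mu(Y')w_a$.

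The vertices of $\Gamma$ are covered by the components of $M\sd Y'$ through the two ends of $a$, or of $e$ if $a$ is undefined. For fixed $M$ and $Y'\sim\mu$, the component through a given vertex $v$ has at most $2+4D$ vertices on average. To see this, explore from each of $v$ and $M(v)$ by alternately revealing a $Y'$-partner and passing to its $M$-partner. By \eqref{e:free}, each revelation ends the exploration in that direction with conditional probability at least $1/(1+D)$. Otherwise it adds at most two vertices.

Thus the sum of $\mu(X)\mu(Y)|\Gamma|$ over the triples using the step is at most
\[
\mu(M)\cdot(1+2D)\cdot2(1+D)\cdot2(2+4D)\le144D^3\mu(M).
\]
Since $\mu(M)|g(M)-g(M-e)|=|\nu(M)-w_e\nu(M-e)|$, applying the triangle inequality along the steps in \eqref{e:swap} proves \eqref{e:marg}.

\emph{Step 2: from marginals to $W$.} By Kantorovich duality, it suffices to bound $\E_\nu\varphi-\E_\mu\varphi$ for $\varphi$ that is $1$-Lipschitz in the Hamming distance between label vectors. Draw $Z\sim\nu$, and reveal its labels in an independent uniformly random order. Let $S$ be the set of the first $r$ records, and put $G_r=\E[\E_\mu(\varphi\mid Z_S)]$. Then $G_0=\E_\mu\varphi$ and $G_n=\E_\nu\varphi$.

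Let $k$ be the next record. By Lemma~\ref{l:couple}, the $\mu$-conditional means of $\varphi$ given $(Z_S,Z_k=j)$ and given $(Z_S,Z_k=0)$ differ by at most $2+D\le3D$. Hence
\[
|G_{r+1}-G_r|\le\frac{3D}{n-r}\,\E\sum_{k\notin S}\big\|\nu(Z_k\in\cdot\mid Z_S)-\mu(Z_k\in\cdot\mid Z_S)\big\|.
\]
Apply \eqref{e:marg} in the graph that remains after conditioning. For fixed $S$, the average of $\cE(\nu(\cdot\mid Z_S))$ over $Z_S$ is $\sum_{i\notin S}\cE_i(\nu)$. Its average over $S$ is $(n-r)\cE(\nu)/n$. So $|G_{r+1}-G_r|\le432D^4\cE(\nu)/n$, and we sum over $r$.
\end{proof}

The third lemma says that a law with small defect follows $M^*$ at most vertices of large total weight.

\begin{lem}\label{l:heavy}
For $D\ge4$,
\[
\E_\nu\,\#\{v:D_v>D,\ M(v)\ne M^*(v)\}\ \le\ \frac{14\kappa n}{\sqrt D}+6\sqrt D\,n\Delta.
\]
\end{lem}

\begin{proof}
Call $v$ bad if $r_v>\sqrt D$. Each file has at most $\kappa n/\sqrt D$ bad vertices. Let $M^{**}$ consist of the edges of $M^*$ with weight at least $D/2$ and no bad end. A vertex with $D_v>D$ that is not bad lies on an edge of $M^*$ of weight at least $D-\sqrt D\ge D/2$. So all but $4\kappa n/\sqrt D$ of the vertices with $D_v>D$ are covered by $M^{**}$.

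Let $(i,j)\in M^{**}$. After the update $K_i$, the vertex $j$ is free only if it was available to $i$ and was not chosen. Therefore
\[
\phi_j:=\nu(j\text{ is free})\le\frac{2(1+r_i)}{D}+\|\delta_i\|.
\]
The edge $(i,j)$ is absent only if $j$ is free, or is held by a bad vertex, or is held by a vertex $i'\ne i$ that is not bad. In any matching, the second case occurs for at most $\kappa n/\sqrt D$ values of $j$. By \eqref{e:db}, the third has probability at most
\[
r_j\phi_j+\sum_{i'\ne i\text{ not bad}}\ \sum_{M:\ (i',j)\text{ addable}}\big[\delta_{i'}(M+(i',j))+w_{i'j}\delta_{i'}(M)\big].
\]
Sum the double sum over $j$. The edges $(i',j)$ lie outside $M^*$, so for each $i'$ their weights total at most $\sqrt D$. The first terms involve distinct matchings in which $i'$ is linked, and the second involve matchings in which it is free. The total is therefore at most $\sqrt D\,n\Delta$.

Using $1+r_j\le2\sqrt D$, the expected number of absent edges of $M^{**}$ is at most
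\[
2\sqrt D\Big(\frac{2\kappa n}{D}+n\Delta\Big)+\frac{\kappa n}{\sqrt D}+\sqrt D\,n\Delta=\frac{5\kappa n}{\sqrt D}+3\sqrt D\,n\Delta.
\]
Each absent edge accounts for two vertices, and the lemma follows.
\end{proof}

\subsection{Proof of Proposition \ref{p:md}}

We use two thresholds, $D\ge4$ and $D'=D^3$. Call $v$ light if $D_v\le D$, and let $H=\{v:D_v>D'\}$. Let $\tau=\tau(M)$ be the set of edges of $M$ that meet $H$, and $U(\tau)$ the set of vertices outside $H$ not covered by $\tau$. Under $\mu$, given $\tau$, the rest of the matching has law $\mu_{U(\tau)}$. Define
\[
\tilde\nu=\sum_\tau\nu(\tau)\,\mu(\cdot\mid\tau).
\]

First we compare $\nu$ with $\tilde\nu$. Apply Lemma~\ref{l:bounded} inside each $U(\tau)$ and average over $\tau$. The averaged value of $\cE$ is the sum of $|\nu(M+e)-w_e\nu(M)|$ over all $M$ and all addable edges $e$ that avoid $H$. By \eqref{e:db}, this is at most $D'n\Delta$. Hence
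\begin{equation}\label{e:first}
W(\nu,\tilde\nu)\le432(D')^5n\Delta.
\end{equation}

Next we compare $\tilde\nu$ with $\mu$ on the light vertices. Draw $\tau$ from $\nu$ and $\tau'$ from $\mu$, and let $N$ be the number of vertices of $H$ at which they differ. Lemma~\ref{l:heavy}, applied to $\nu$ and to $\mu$ (whose defect is zero), gives
\[
\E N\le\frac{28\kappa n}{\sqrt{D'}}+6\sqrt{D'}\,n\Delta.
\]
The set $\tau\sd\tau'$ has at most $2N$ edges, each with at most one end outside $H$. So $\tau$ and $\tau'$ differ at no more than $2N$ light vertices, and $|U(\tau)\sd U(\tau')|\le2N$. By Lemma~\ref{l:couple}, the laws $\mu(\cdot\mid\tau)$ and $\mu(\cdot\mid\tau')$ can be coupled to differ at no more than $2N+2N(1+D)\le6DN$ light vertices on average.

Composing this coupling with the one in \eqref{e:first} gives a coupling of $\nu$ and $\mu$. In any such coupling, the vertices that are not light contribute at most $28\kappa n/\sqrt D+6\sqrt D\,n\Delta$ disagreements on average, by Lemma~\ref{l:heavy} again. Altogether,
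\begin{align*}
d(\nu,\mu)&\le432D^{15}\Delta+6D\Big(\frac{28\kappa}{D^{3/2}}+6D^{3/2}\Delta\Big)+\frac{28\kappa}{\sqrt D}+6\sqrt D\,\Delta\\
&\le\frac{196\kappa}{\sqrt D}+474D^{15}\Delta.
\end{align*}
Take $D=\Delta^{-2/31}$, or let $D\to\infty$ if $\Delta=0$. If this value is less than $4$, the proposition is trivial. \qed

\subsection{The non-match weight}\label{a:prior}

Put $R=\kappa/\eta$. For $t\in[\eta,1]$, let $\mu_t$ and $\Delta_t$ be the posterior and the defect for the constant non-match weight $t$. Dividing the weights by $t$ in Proposition~\ref{p:md} gives
\begin{equation}\label{e:const}
d(\nu,\mu_t)\le700R\,\Delta_t(\nu)^{1/31}.
\end{equation}
This proves Theorem~\ref{t:stab} under form (ii).

Now assume form (i). Changing the non-match weight from $t$ to $t'$ changes the distribution drawn by an update by at most
\begin{equation}\label{e:tt}
2|t-t'|/\max(t,t')
\end{equation}
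in $\ell^1$. The plan is to condition on the approximate number of links, and then to show that only one such number is self-consistent.

Let $h=\lceil\sqrt{n_B}\rceil$. Partition the integers into intervals of length $h$ with a uniformly random offset. Let $I$ be the interval containing $|Z|$ for $Z\sim\nu$, let $\nu_I$ be the conditional law, and put $t_I=b(k_I)$ for a fixed $k_I\in I\cap[0,n]$.

An update changes $|Z|$ by at most one, so it changes the interval with probability at most $1/h$. Conditioning on $I$ therefore increases the average defect by at most $2/h$. By \eqref{e:tt}, replacing $b$ by $t_I$ adds at most $2h/(\eta n_B)$. With $x=\Delta(\nu)+n_B^{-1/2}\le3$, we obtain
\begin{equation}\label{e:bin}
\E\,\Delta_{t_I}(\nu_I)\le6x/\eta,\qquad\E\,d(\nu_I,\mu_{t_I})\le CR^2x^{1/31},
\end{equation}
where the second bound follows from \eqref{e:const} and Jensen's inequality.

Let $\beta(t)=1-\E_{\mu_t}|Z|/n_B$. This function maps $[\eta,1]$ continuously into itself, so it has a fixed point $t_*$. We use the theorem of \citet{hl} that, for nonnegative weights, the polynomial $\sum_Mz^{|M|}\prod_{e\in M}w_e$ has only real negative zeros. It gives numbers $a_1,\dots,a_n\ge0$ with
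\[
\sum_Mt^{\,n-|M|}\prod_{e\in M}w_e=\prod_{r=1}^n(t+a_r).
\]
Taking the logarithmic derivative,
\[
\frac{\beta(t)}{t}=\frac{1-n/n_B}{t}+\frac1{n_B}\sum_{r=1}^n\frac1{t+a_r}.
\]
Every term is decreasing in $t$, and $1-n/n_B\ge\eta$. Hence $|\beta(t)/t-1|\ge\eta|1/t-1/t_*|$, and so $|\beta(t)-t|\ge\eta|t-t_*|$.

On the other hand, comparing the expected numbers of links under $\nu_I$ and $\mu_{t_I}$ gives
\[
|\beta(t_I)-t_I|\le d(\nu_I,\mu_{t_I})+h/n_B.
\]
Thus $\E|t_I-t_*|\le CR^3x^{1/31}$. By \eqref{e:tt} and \eqref{e:bin}, $\E\,\Delta_{t_*}(\nu_I)\le CR^4x^{1/31}$. A second use of \eqref{e:const} gives
\[
d(\nu,\mu_{t_*})\le\E\,d(\nu_I,\mu_{t_*})\le CR^2x^{1/961}.
\]
The point $t_*$ does not depend on $\nu$, and the same bound applies to $\pi$, whose defect is zero. The triangle inequality and \eqref{e:root} complete the proof. \qed

\section{Proof of Theorem \ref{t:main}}\label{a:main}

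Put $R=\kappa\Lambda/\eta$, and define $M^*$ and $r_i$ from the reference weights $w$ as before. The relative entropy of the chain with respect to $\Pi$ can be arbitrarily large, because of the weights on $M^*$. We therefore measure entropy against a modified posterior, while leaving the chain unchanged.

\emph{Step 1: the modified posterior.} Let $\bar w_e=\min(w_e,T)$ for $e\in M^*$, and $\bar w_e=w_e$ otherwise. Put $\bar w_e^\theta=w_e^\theta\bar w_e/w_e$, with value zero if $w_e=0$. Let $\bar\Pi$ and $\bar K_i$ be the corresponding posterior and updates. The modification does not depend on $\theta$, so $\bar\Pi(\cdot\mid Z)=\Pi(\cdot\mid Z)$.

The updates $K_i$ and $\bar K_i$ differ only when the partner $j$ of $i$ in $M^*$ is available and $w_{ij}>T$. In that case $\bar K_i$ chooses $j$ with probability at least $1/(1+\varepsilon_i)$, where
\[
\varepsilon_i=\Lambda^2(1+r_i)/T,\qquad\sum_i\varepsilon_i\le R^2n/T.
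\]
Every other choice is less likely under $K_i$ than under $\bar K_i$. So $K_i\le(1+\varepsilon_i)\bar K_i$ pointwise. The distributions drawn by the two updates thus have relative entropy at most $\varepsilon_i$ and $\ell^1$ distance at most $2\varepsilon_i$.

Neither update changes $\theta$ or the other labels. For any joint law $\rho$ of $(Z,\theta)$, the chain rule for relative entropy gives
\begin{equation}\label{e:diss}
\KL(\rho K_i\,\|\,\bar\Pi)\le\KL(\rho\,\|\,\bar\Pi)-\KL(\rho\,\|\,\rho\bar K_i)+\varepsilon_i.
\end{equation}
A similar use of the chain rule for perturbed updates appears in \citet{lsz}.

\emph{Step 2: entropy after one sweep.} Let $\rho_s$ be the joint law of $(Z^s,\theta^s)$. Put $\mathcal H_s=\KL(\rho_s\,\|\,\bar\Pi)$, which equals $\KL(\nu_s\,\|\,\bar\Pi_Z)$ by Step 1.

Given the starting point, the parameter and the order, the result of a sweep determines every choice made in it. A link $e$ is chosen with probability at most $\min(1,\Lambda w_e/\eta)\le(\Lambda/\eta)\bar w_e$. Therefore
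\[
\nu_1(Z)\le(\Lambda/\eta)^n\prod_{e\in Z}\bar w_e.
\]
The normalizing constant of $\bar\Pi$ is at most $\prod_i(1+\Lambda(T+r_i)/\eta)$. By the inequality of arithmetic and geometric means, this is at most $(\Lambda(T+\kappa)/\eta)^n$. Hence
\[
\bar\Pi_Z(Z)\ge\Big(\frac{\eta}{\Lambda^2(T+\kappa)}\Big)^n\prod_{e\in Z}\bar w_e,\qquad\text{and so}\qquad\mathcal H_1\le n\log(2R^3T).
\]

\emph{Step 3: small defect.} For an order $\sigma$, let $\rho_s^{\sigma,k}=\rho_sK_{\sigma_1}\cdots K_{\sigma_k}$. Averaging over $\sigma$ and redrawing $\theta$ cannot increase relative entropy with respect to $\bar\Pi$. Summing \eqref{e:diss} therefore gives
\[
\sum_{s=1}^T\sum_{k=0}^{n-1}\E_\sigma\,\KL\big(\rho_s^{\sigma,k}\,\big\|\,\rho_s^{\sigma,k}\bar K_{\sigma_{k+1}}\big)\le\mathcal H_1+R^2n\le CR^2nT^{1/4}.
\]
Choose $s$ uniformly from $\{1,\dots,T\}$, choose $k$ uniformly from $\{0,\dots,\lceil nT^{-1/4}\rceil-1\}$, and choose $\sigma$ uniformly. Put $\rho=\rho_s^{\sigma,k}$ and $S=\{\sigma_1,\dots,\sigma_k\}$. Given the first $k$ entries of $\sigma$, the next is uniform outside $S$. Thus
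\[
\E\,\frac1n\sum_{i\notin S}\KL(\rho\,\|\,\rho\bar K_i)\le\frac{CR^2nT^{1/4}}{T\cdot nT^{-1/4}}=CR^2T^{-1/2}.
\]
For $i\notin S$, Pinsker's inequality gives $\|\rho-\rho K_i\|\le\sqrt{2\KL(\rho\,\|\,\rho\bar K_i)}+2\varepsilon_i$. For the at most $nT^{-1/4}$ records in $S$, we use the trivial bound $2$. It follows that
\[
\E\,\frac1n\sum_i\|\rho-\rho K_i\|\le CR^2T^{-1/4}.
\]
Since the updates fix $\theta$, the left side is the expected defect of $\rho(\cdot\mid\theta)$ for the weights $w^\theta$.

\emph{Step 4: conclusion.} The residual weight of $w^\theta$ is at most $\Lambda\kappa$. Theorem~\ref{t:stab} and Jensen's inequality give
\[
\E\,d(\rho(\cdot\mid\theta),\pi_\theta)\le CR^3(T^{-c}+n_B^{-c}).
\]
The laws $\rho$ and $\rho_s$ have the same marginal in $\theta$, and one is obtained from the other by changing at most $k$ labels. So $d(\rho(\cdot\mid\theta),\nu_s^\theta)\le T^{-1/4}$. Together with \eqref{e:root}, this proves \eqref{e:main}.

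For \eqref{e:main2}, suppose that $w^\theta$ and $w^{\theta'}$ agree up to factors $e^{\pm\xi}$. Their updates differ in $\ell^1$ by at most $\min(2,e^{2\xi}-1)\le4\xi$. So $\pi_{\theta'}$ has defect at most $4\xi$ for the weights $w^\theta$, and Theorem~\ref{t:stab} gives $d(\pi_\theta,\pi_{\theta'})\le CR(\xi^c+n_B^{-c})$. Now use convexity of $d$,
\[
d(\nu_s,\Pi_Z)\le\E\,d\big(\nu_s^{\theta^s},\pi_{\theta^s}\big)+\E\,d(\pi_{\theta^s},\pi_{\theta'}),
\]
and Jensen's inequality. \qed

\section{Proofs of Theorem \ref{t:pop} and the corollaries}\label{a:pop}

\begin{proof}[Proof of Theorem \ref{t:pop}]
We may assume that $\zeta\le1$. Let $w$, $K_i$, $\pi$ and $\kappa$ refer to the sampler, and let $w^*$ and $K_i^*$ refer to the exact posterior.

Given $Z^*$, the two records of a pair $(i,j)\notin Z^*$ are independent. Their laws are $P_A$ and either $q$ or $P_B$. So $\E\,\hat\ell(x_i,y_j)\le(1+\zeta)/\eta\le2/\eta$. Taking $M^*=Z^*$ in \eqref{e:kappa} gives
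\[
\E\,\kappa\le1+\frac{p}{1-p}\cdot\frac2\eta\le\frac2{\eta^2}.
\]
By Theorem~\ref{t:main} with $\Lambda=1$, it remains to bound $\E\,d(\pi^*,\pi)$.

We have $\pi^*K_i^*=\pi^*$, and $Z^*$ has law $\pi^*$ given the data. Therefore
\[
\E\,\|\pi^*-\pi^*K_i\|\le\E\,\|K_i^*(Z^*,\cdot)-K_i(Z^*,\cdot)\|.
\]
First suppose that the sampler uses form (i). Let $J$ be the set of records of $\B$ available to $i$ in $Z^*$, so that the non-match weight is $b_i=|J|/n_B$. The last norm is at most
\[
\frac{2\sum_{j\in J}|w_{ij}-w_{ij}^*|}{b_i+\sum_{j\in J}w_{ij}^*}.
\]
A term with $w_{ij}^*>0$ equals $2|1-\hat\ell/\ell|$, evaluated at $(x_i,y_j)$, times the conditional probability that $Z_i^*=j$ given the data and the other labels. These terms have total expectation $2p\int_{\ell>0}|\hat\ell-\ell|\,d(P_A\otimes q)$.

Almost surely, the terms with $w_{ij}^*=0$ come from unmatched records $j$. There are at most $n_Bb_i$ of these, and the denominator is at least $b_i$. Their total expectation is thus at most $\frac{2p}{1-p}\int_{\ell=0}\hat\ell\,d(P_A\otimes q)$. The two contributions sum to at most $2\zeta/\eta$.

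Under form (ii), we also replace $b_i$ by $t=1-pn/n_B\ge\eta$. The number of other links is binomial with parameters $n-1$ and $p$, so $\E|b_i-t|\le2/\sqrt{n_B}$. By \eqref{e:tt}, in either case
\[
\E\,\Delta(\pi^*)\le\frac{2\zeta}{\eta}+\frac4{\eta\sqrt{n_B}}.
\]
Finally, $d\le\sqrt d$, so Theorem~\ref{t:stab} and the Cauchy--Schwarz inequality give
\[
\E\,d(\pi^*,\pi)\le C\,\big(\E\,\kappa/\eta\big)^{1/2}\big(\E\,\Delta(\pi^*)^c+n_B^{-c}\big)^{1/2}.
\]
By Jensen's inequality, this is at most $C\eta^{-3}(\zeta^c+n_B^{-c})$ after decreasing $c$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:loss}]
Let $N=\lfloor\sqrt T\rfloor$, and divide the first $N^2$ sweeps into $N$ batches of length $N$. Dropping the other sweeps changes each frequency by at most $2/\sqrt T$. Let $V_{ri}$ be the vector of frequencies of the labels of $i$ in batch $r$, and let $\bar V_{ri}$ be its conditional mean given the data and the earlier batches.

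Theorem~\ref{t:main} holds from every starting point. So the maximum-norm distance from $\bar V_{ri}$ to the marginal of $\pi^*$, averaged over $i$, is at most
\[
C(\kappa/\eta)(N^{-c}+n_B^{-c})+d(\pi,\pi^*).
\]
The vectors $V_{ri}-\bar V_{ri}$ are martingale differences in $r$ with mean squared Euclidean norm at most one. Their average over $r$ thus has expected norm at most $N^{-1/2}$. The bounds on $\E\,\kappa$ and $\E\,d(\pi,\pi^*)$ from the previous proof now give the bound on $\E\,\epsilon$.

The expected loss of any label for $i$ is an affine function of at most two marginal probabilities, with coefficients at most $\lambda$ in absolute value. The estimated and posterior expected losses of every matching therefore differ by at most $2\lambda n\epsilon$, which gives the second claim. The expected number of correct links involves one marginal probability per record, which gives the third.
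\end{proof}

\begin{proof}[Proof of Corollary \ref{c:app}]
Condition on $Z^*$ and $x_i$. The $n'\ge n_B-1$ records of $\B$ not matched to $i$ are independent draws from $q$. Let $N'_{fl}\le N_{ifl}$ be the counts among these records, and let $j$ be one of them. The sum of $1/N'_{f,\gamma_{ij}^f}$ over all such $j$ is the number of nonempty levels. By exchangeability, each term has expectation at most $L_f/n'$. Since the fields are independent,
\[
\E\,w_{ij}\le\frac1{n_B}\prod_{f=1}^F\frac{L_f(n_B+L_f-1)}{n_B-1}\le\frac1{n_B}\prod_{f=1}^F(2L_f).
\]
Taking $M^*=Z^*$ gives $\E\,\kappa\le1+\prod_f(2L_f)$, and Theorem~\ref{t:main} applies.
\end{proof}

\section{Proof of Theorem \ref{t:low}}\label{a:low}

A record consists of a name, uniform on $N=16nT$ values, and an independent number, uniform on six values. The second record of an individual copies the name. It copies the number with probability $1/2$ and otherwise redraws it. The weight of a pair is then $0$ if the names differ, $4T$ if only the names agree, and $28T$ if both fields agree.

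Fix $i$. Consider the event that, for some $i'\ne i$, all of the following hold:
\begin{itemize}
\item $i$ is unmatched, and $i'$ is matched to some $j$;
\item $i$ and $i'$ share a name that no other individual has;
\item the number of $j$ agrees with that of $i'$ but not with that of $i$.
\end{itemize}
The events for different $i'$ are disjoint, and there are at most $3n$ individuals. The probability is therefore at least
\[
(n-1)\cdot\frac14\cdot\frac1N\Big(1-\frac{3n}N\Big)\cdot\frac12\cdot\frac56\ \ge\ \frac1{1024\,T}.
\]
On this event, $w_{ij}=4T$ and $w_{i'j}=28T$ are the only positive weights involving $i$, $i'$ or $j$. Hence $\pi^*(Z_i=j)\le1/8$.

With probability $1/2$, the first sweep visits $i$ before $i'$. Whenever $i$ is updated with $j$ available, it chooses $j$ with probability at least $1-1/(4T)$, and $i'$ cannot take $j$ while $i$ holds it. So for $1\le s\le T$,
\[
\nu_s(Z_i=j)\ge\frac12\Big(1-\frac1{4T}\Big)^T\ge\frac38.
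\]
On this event, the labels of $i$ must differ with probability at least $1/4$ in any coupling of $\nu_s$ and $\pi^*$. Averaging over $i$ and over the data proves the theorem. \qed

\end{document}
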